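\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title[Invariant measures for random diffeomorphisms]
{A short proof of the smoothness of invariant measures for random diffeomorphisms}
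\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Eskin, Filip and Rodriguez Hertz showed that, under expansion
assumptions on a random walk by diffeomorphisms, an invariant measure with
Lebesgue conditionals on (partial) stable manifolds is smooth, fully supported
and ergodic. We give a short proof of their theorem, including the noncompact
case, in which no stable manifold is constructed or estimated. The proof also
shows that the density is everywhere positive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a compactly supported probability measure on the diffeomorphism
group of a connected, possibly noncompact manifold $M$. Let $\nu$ be a
probability measure on $M$ preserved by each map in $\supp\mu$. Brown, Eskin,
Filip and Rodriguez Hertz \cite{BEFRH} proved that $\nu$ has a smooth density,
has full support and is ergodic, provided that the walk has a uniform expansion
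gap, that its stable directions are not confined to a hyperplane, and that the
conditionals of $\nu$ on stable manifolds are of Lebesgue class. This paper
gives a new proof of their result, Theorem~\ref{thm:main} below.

The original proof builds stable manifolds at every point, controls their
geometry along a tree of selected words, and integrates by parts along them
using the Ledrappier--Young density formula. We use none of these steps.
Instead we prove absolute continuity and smoothness separately, and each of the
two arguments needs only part of the hypotheses.

\para{Absolute continuity.}
This part is not dynamical. Given a compact set of zero volume, a
Monge--Amp\`ere equation produces $1$-Lipschitz vector fields that tend to zero
uniformly and have divergence at least $1/2$ on the set. Their derivatives tend
weakly to zero along every stable manifold, whatever its size or shape. Since
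the stable directions span the tangent space, the set must be $\nu$-null.

\para{Smoothness.}
This part does not involve stable manifolds. If $\rho$ is the density of $\nu$,
then $\sqrt\rho$ is a fixed vector for a unitary action on $L^2(M)$. A long
random word expands a given covector with probability close to one. We deduce
that the $L^2$ mass $e_j$ of $\sqrt\rho$ at frequencies above $2^j$ satisfies
\[
 e_j\le(1+Cj^{-2})\,e_{j+1}+C_N2^{-Nj}\qquad\text{for every }N.
\]
As $e_j\to0$, this forces $e_j=O(2^{-Nj})$, so $\sqrt\rho$ is smooth. Expanding
the covector $d\log\rho$ then shows that $\rho>0$, and ergodicity follows.

\medskip
Besides basic Fourier analysis, the outside results we use are the classical
ergodic theorems, Burkholder's inequality, and the solvability of the
Monge--Amp\`ere equation on a ball.

\para{Relation to other works.}
The closest precedent for the smoothness argument is the work of DeWitt and
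Dolgopyat \cite{DD}. For conservative walks on closed manifolds, they showed
that expansion of covectors gives an essential spectral gap on $H^s$ for small
$s>0$. DeWitt, Dolgopyat and Zhang \cite{DDZ} combined this with stable
manifolds and a multilinear Kakeya estimate to prove ergodicity under a stronger
gap condition. See B\'enard and Zhang \cite{BZ} for related rigidity and
equidistribution results. Our use of wave packets and nonstationary phase is
standard, cf.\ \cite{CF,BT}. Deducing smoothness from a one-way flow of $L^2$
mass in frequency is the idea behind positive commutator estimates, as in
\cite{DZ}. Section~\ref{sec:cov} follows the method of Furstenberg and Kifer
\cite{FK}.

The absolute continuity statement, Theorem~\ref{thm:ac}, is a form of the
converse of Rademacher's theorem due to De Philippis and Rindler \cite{DPR}.
Small Lipschitz fields with large divergence on singular measures were obtained
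from that theorem in \cite{ABM,DM}. We construct such fields directly, so these
papers are not used. The construction relies on two classical devices,
Alexandrov's maximum principle and the Minty--Moreau resolvent of a convex
function. Monge--Amp\`ere equations were used to prove related integrability
estimates by Serre \cite{Se}.

\para{Applications.}
The proof also shows that every smooth conservative walk on a closed connected
manifold that is coexpanding on average is ergodic
(Corollary~\ref{cor:erg}). This removes the gap condition from
\cite[Thm.~1.2]{DDZ}.

\section{Assumptions and results}

We recall the setting of \cite[\S2]{BEFRH}, keeping the assumptions that we use,
and state the theorem in \S\ref{ssec:main}. When $M$ is compact, the assumptions
of \S\ref{ssec:space} hold with $\phi$ and $h$ constant.

\subsection{Assumptions on the total space}\label{ssec:space}
Let $M$ be a connected Riemannian manifold of dimension $d\ge2$. Jets of
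functions on $M$ are normed by means of covariant derivatives. Let $\mu$ be a
probability measure on $\Diff^\infty(M)$ whose support $S$ is compact in the
$C^\infty$ compact-open topology. A \emph{word of length $n$} is a composition
of $n$ elements of $S$. We give $\Omega=S^{\mathbb N}$ the measure
$\PP=\mu^{\otimes\mathbb N}$, and write
$f^n_\omega=\omega_{n-1}\circ\dots\circ\omega_0$ and
$Pu=\int u\circ s\,d\mu(s)$.

Throughout, we assume that there are a systole function
$\phi\colon M\to[2,\infty)$, a Margulis function $h\colon M\to[1,\infty)$, and
positive constants $C,p,p_r,b,\kappa,\delta$ and $c<1$ such that the following
hold for all $q\in M$, $s\in S\cup S^{-1}$ and $r\ge0$.
\begin{itemize}
\item[(G1)] $\log\phi$ is uniformly continuous, and $\phi(sq)\le C\phi(q)$.
\item[(G2)] There is a smooth chart $\exp_q$, defined on a ball in $T_qM$ of
radius at least $\phi(q)^{-p}$, with $\exp_q(0)=q$ and $D_0\exp_q=\mathrm{Id}$.
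Pull-back by $\exp_q$ has norm at most $\phi(q)^{p_r}$ on $r$-jets of functions,
at each point of this ball.
\item[(G3)] The map $\exp_{sq}^{-1}\circ s\circ\exp_q$ is defined on the ball of
radius $\phi(q)^{-p}$, and has $C^r$ norm at most $\phi(q)^{p_r}$ there.
\item[(G4)] $h$ is continuous and proper, $Ph\le ch+b$, and
$h\ge\kappa\phi^\delta$.
\end{itemize}
From now on $C$ may change from line to line. With $\bar b=b/(1-c)$, the
assumptions give
\begin{equation}\label{eq:basic}
 P^nh\le c^nh+\bar b,\qquad
 \log\|(D_xs)^{\pm1}\|\le C(1+\log h(x))\quad(s\in S).
\end{equation}
Every stationary probability measure $\eta$ has $\int h\,d\eta\le\bar b$. To see
this, let $n\to\infty$ and then $T\to\infty$ in
$\int\min(h,T)\,d\eta\le\int\min(c^nh+\bar b,T)\,d\eta$.

\subsection{Dynamical assumptions}\label{ssec:dyn}
Fix $1\le k\le d-1$. For an $m$-plane $L\subset T_xM$, let $\alpha_m(f,L)$ be
the logarithm of the Jacobian of $D_xf|_L$, with $\alpha_0=0$. For a flag
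$F=(L\subset L')$ of dimensions $m$ and $m+1$, put
$\alpha'_m(f,F)=\alpha_m(f,L)-\alpha_{m+1}(f,L')$. The inequalities below are
required at all points, and for all flags or planes of the relevant dimensions.
The uniform expansion gap is:
\begin{itemize}
\item[(Gap)] There are $N$ and $C_0>0$ with
$\EE\,\alpha'_k(f^N_\omega,F)\ge C_0$.
\end{itemize}
The \emph{extra dynamical assumptions} are:
\begin{itemize}
\item[(E1)] For each $\epsilon>0$ there is $N$ with
$\EE\,\alpha'_{k-1}(f^N_\omega,F)\le\epsilon$.
\item[(E2)] There are $N$ and $C_1>0$ with
$\EE\,\alpha_{d-1}(f^N_\omega,L)\ge C_1$.
\item[(E3)] For each $\epsilon>0$ there is $N$ with
$\EE\,\alpha_d(f^N_\omega,T_xM)\le\epsilon$.
\end{itemize}
By the cocycle identity and independence, each inequality remains true when $N$
and the right side are multiplied by the same positive integer.

Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. When
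$\sigma_k>\sigma_{k+1}$ for $D_xf^n_\omega$, let $E_n(x,\omega)\subset T_xM$ be
the span of its $d-k$ most contracted singular directions. The \emph{stable
direction} is
\[
 E(x,\omega)=\lim_{n\to\infty}E_n(x,\omega),
\]
whenever the limit exists. The \emph{non-concentration} assumption is:
\begin{itemize}
\item[(NC)] For every $x\in M$ and every hyperplane $H\subset T_xM$, with
positive probability $E(x,\omega)$ exists and is not contained in $H$.
\end{itemize}
Finally, the assumption on the conditionals of $\nu$ is:
\begin{itemize}
\item[(L)] $\PP\otimes\nu$ disintegrates into probability measures
$\delta_\omega\otimes\nu_W$, almost all of which are of the following kind.
The measure $\nu_W$ lives on an injectively immersed $C^1$ submanifold $W$, it
is absolutely continuous with respect to the volume of $W$, and
$T_xW=E(x,\omega)$ for $\nu_W$-a.e.\ $x$.
\end{itemize}

\subsection{Main theorem}\label{ssec:main}
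We call a measure \emph{invariant} if it is preserved by every element of $S$.

\begin{theorem}[Absolute continuity and ergodicity]\label{thm:main}
Assume \textup{(Gap)}, and either \textup{(E1)--(E3)} or \textup{(NC)}. Let
$\nu$ be an invariant probability measure satisfying \textup{(L)}. Then:
\begin{itemize}
\item[\rm(i)] $\nu=\rho\vol$ for a smooth, everywhere positive function $\rho$.
\item[\rm(ii)] $\supp\nu=M$, and $\nu$ is ergodic.
\item[\rm(iii)] If the elements of $S$ preserve volume, then $\vol(M)<\infty$
and $\nu=\vol/\vol(M)$. In particular, volume is ergodic.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem~\ref{thm:main} contains the theorem of \cite[\S2.4]{BEFRH}. The (partial)
stable manifolds in that statement are the ones tangent to $E(x,\omega)$
\cite[\S3.2]{BEFRH}. So its hypothesis on conditional measures gives (L), and its
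non-concentration hypothesis is (NC). That statement also assumes one of two
conditions, (FS) or (PS). The first is (E1), and we have no use for either of
them when (NC) holds. The positivity of $\rho$ is an additional conclusion.
\end{remark}

\section{Expansion of covectors}\label{sec:cov}

A diffeomorphism $f$ sends $\xi\in T_x^*M$ to
$f\xi=\xi\circ(D_xf)^{-1}\in T^*_{fx}M$. The dynamical assumptions enter the
proof only through the following statement.

\begin{theorem}[Expansion and non-concentration]\label{thm:cov}
Under the hypotheses of Theorem~\ref{thm:main}:
\begin{itemize}
\item[\rm(a)] There are $\gamma,C>0$ such that for all $x\in M$,
$\xi\in T_x^*M$ and $n\ge1$,
\begin{equation}\label{eq:exp}
 \PP\bigl(|f^n_\omega\xi|<e^{\gamma n}|\xi|\bigr)\le C\,h(x)\,n^{-12}.
\end{equation}
\item[\rm(b)] For $\nu$-a.e.\ $x$, no hyperplane of $T_xM$ contains
$E(x,\omega)$ almost surely.
\end{itemize}
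\end{theorem}

\subsection{Lyapunov exponents}
Let $\eta$ be an ergodic stationary probability measure on $M$, with exponents
$\lambda_1\ge\dots\ge\lambda_d$, and write $A_n=D_xf^n_\omega$. By
\eqref{eq:basic}, the theorems of Kingman and Oseledets apply
\cite[\S1]{Ru}. They say that $\frac1n\log\sigma_i(A_n)\to\lambda_i$ almost
everywhere and in $L^1(\PP\otimes\eta)$, and that $(A_n^*A_n)^{1/2n}$ converges
almost everywhere to an operator $\Lambda$. Moreover, $|A_nv|^{1/n}$ tends to the
largest eigenvalue of $\Lambda$ in whose eigenspace $v$ has a nonzero component.

The same theorem applies to the cocycle $(A_n^*)^{-1}$ on covectors, with limit
$\Lambda^{-1}$. If $E=E(x,\omega)$ exists, then it is a limit of spectral
subspaces of $(A_n^*A_n)^{1/2n}$. So it is $\Lambda$-invariant, with eigenvalues
$e^{\lambda_{k+1}},\dots,e^{\lambda_d}$, and the other eigenvalues belong to
$E^\perp$. Hence, for almost every $(\omega,x)$ at which $E$ exists, and every
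$\xi\ne0$,
\begin{equation}\label{eq:dichotomy}
 \lim_{n\to\infty}\frac1n\log|f^n_\omega\xi|\quad
 \begin{cases}
 \ge-\lambda_{k+1}&\text{if }\xi|_E\ne0,\\
 \le-\lambda_k&\text{if }\xi|_E=0.
 \end{cases}
\end{equation}

\begin{lemma}[Signs of the exponents]\label{lem:signs}
\textup{(Gap)} implies $\lambda_{k+1}\le-C_0/N$, and \textup{(E1)} implies
$\lambda_k\ge0$.
\end{lemma}

\begin{proof}
We average over flags, as in \cite[\S4.1]{BEFRH}. Let $\pi(L)$ be the first
Pl\"ucker coordinate of a unit $m$-vector of $L$, in a singular basis for $D_xf$.
Then
\[
 \log|\pi(L)|\le\alpha_m(f,L)-\log(\sigma_1\cdots\sigma_m)(D_xf)\le0,
\]
and $\log|\pi|$ is integrable on the Grassmannian. Thus the rotation-invariant
average of $\alpha'_m(f,\cdot)$ is $-\log\sigma_{m+1}(D_xf)+O_d(1)$. So (Gap)
gives $\EE\log\sigma_{k+1}(A_{nN})\le-nC_0+O(1)$, and (E1) gives
$\EE\log\sigma_k(A_{nN})\ge-n\epsilon-O(1)$. Integrate against $\eta$, divide by
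$nN$, and let $n\to\infty$. In the second case we get
$\lambda_k\ge-\epsilon$ for every $\epsilon>0$.
\end{proof}

\subsection{Drift on the unit cotangent bundle}
The walk acts on the unit cotangent bundle $\Sigma$ by
$\xi\mapsto s\xi/|s\xi|$. We keep the letter $P$ for its Markov operator, and
view $h$ as a proper function on $\Sigma$. Define the continuous function
\[
 \varphi(\xi)=\int\log|s\xi|\,d\mu(s),\qquad\text{and put}\quad
 \varphi_N=\frac1N\sum_{i=0}^{N-1}P^i\varphi .
\]
Thus $N\varphi_N(\xi)=\EE\log|f^N_\omega\xi|$. By \eqref{eq:basic} and Jensen's
inequality,
\begin{equation}\label{eq:phi}
 |P^i\varphi|\le C(1+\log h)\qquad\text{uniformly in }i\ge0.
\end{equation}

\begin{lemma}[Positive drift]\label{lem:drift}
Assume either \textup{(Gap)} and \textup{(NC)}, or \textup{(E2)} and
\textup{(E3)}. Then there is $\gamma>0$ such that $\int\varphi\,dm\ge4\gamma$ for
every stationary probability measure $m$ on $\Sigma$.
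\end{lemma}

\begin{proof}
In the first case we may take $m$ ergodic. Let $\eta$ be its projection to $M$.
By Birkhoff's theorem, $\frac1n\log|f^n_\omega\xi|\to\int\varphi\,dm$ for
$\PP\otimes m$-a.e.\ $(\omega,\xi)$. By (NC), the first alternative of
\eqref{eq:dichotomy} occurs on a set of positive measure. Therefore
$\int\varphi\,dm\ge C_0/N$.

In the second case we use the identity
\begin{equation}\label{eq:conormal}
 \log|f\xi|=\alpha_{d-1}(f,\ker\xi)-\alpha_d(f,T_xM)
 \qquad(\xi\in T_x^*M,\ |\xi|=1).
\end{equation}
Take $N_1$ from (E2), and $N_2$ from (E3) with $\epsilon=C_1/(2N_1)$. For
$N=N_1N_2$ we get $N\varphi_N\ge N_2C_1-N_1\epsilon\ge C_1/2$. Hence
$\int\varphi\,dm=\int\varphi_N\,dm\ge C_1/(2N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cov}}
(a) We first add a coboundary to $\varphi$ to make it uniformly positive.

On any compact subset of $\Sigma$ we have $\varphi_N\ge3\gamma$ for all large
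$N$. Otherwise, take points $\xi_N$ of that subset where this fails, and let
$m_N$ be the average of the laws of the first $N$ positions of the walk started
at $\xi_N$. The integrals $\int h\,dm_N$ are bounded. So the $m_N$ are tight,
and $\varphi$ is uniformly integrable for them by \eqref{eq:phi}. A weak limit
$m$ is stationary and has $\int\varphi\,dm\le3\gamma$, contrary to
Lemma~\ref{lem:drift}.

Put $h_0=h^{1/24}$. By concavity, $Ph_0\le c_0h_0+b_0$ with $c_0=c^{1/24}<1$ and
$b_0=b^{1/24}$. Let $\epsilon=\gamma/b_0$. By \eqref{eq:phi}, the inequality
$\varphi_N+\epsilon(1-c_0)h_0\ge3\gamma$ holds outside a compact set that does
not depend on $N$. We can therefore fix $N$ so that it holds everywhere. The
function
\[
 \psi=\frac1N\sum_{i=0}^{N-1}\sum_{l=0}^{i-1}P^l\varphi-\epsilon h_0
\]
then satisfies $|\psi|\le Ch_0$ and
$\varphi+P\psi-\psi=\varphi_N+\epsilon(h_0-Ph_0)\ge2\gamma$.

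Now let $|\xi|=1$, let $z_i\in\Sigma$ be the direction of $f^i_\omega\xi$, and
put $Y_i=\log|f^i_\omega\xi|+\psi(z_i)$. The increments $Y_{i+1}-Y_i$ have
conditional mean at least $2\gamma$. By \eqref{eq:basic}, their $L^{24}$ norms are
at most $Ch_0(x)$. Subtracting the conditional means gives martingale differences
$\Delta_i$, and
\[
 \log|f^n_\omega\xi|\ge2\gamma n+R_n,\qquad
 R_n=\sum_{i<n}\Delta_i+\psi(z_0)-\psi(z_n).
\]
Burkholder's inequality \cite{Bu}, in the form
$\|\sum\Delta_i\|_{24}^2\le C\sum\|\Delta_i\|_{24}^2$, yields
$\EE|R_n|^{24}\le Cn^{12}h(x)$. Markov's inequality for the event
$|R_n|>\gamma n$ gives \eqref{eq:exp}.

(b) Under (NC) there is nothing to prove, so assume (E1)--(E3). By
Lemma~\ref{lem:signs}, the ergodic components of the stationary measure $\nu$
have $\lambda_k\ge0>\lambda_{k+1}$. So for $\nu$-a.e.\ $x$, almost surely
$E(x,\omega)$ exists and \eqref{eq:dichotomy} holds. Fix such an $x$ and a
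covector $\xi\ne0$ at $x$. By (a) and the Borel--Cantelli lemma, the limit in
\eqref{eq:dichotomy} is almost surely at least $\gamma>0\ge-\lambda_k$. Hence
$E(x,\omega)\not\subset\ker\xi$ almost surely. \qed

\section{Absolute continuity}\label{sec:ac}

\begin{theorem}[Absolute continuity]\label{thm:ac}
Let $\nu$ be a probability measure that satisfies \textup{(L)} and the conclusion
of Theorem~\ref{thm:cov}\textup{(b)}. Then $\nu\ll\vol$.
\end{theorem}

\subsection{Vector fields with large divergence on a null set}
Let $B_R\subset\R^d$ be the open ball of radius $R$ about the origin. We use the
following existence theorem: if $F\colon\overline{B_R}\times\R^d\to(0,1]$ is
smooth, then there is a convex $w\in C^\infty(\overline{B_R})$ with
\begin{equation}\label{eq:MA}
 \det D^2w(y)=F(y,\nabla w(y))\ \text{ in }B_R,\qquad
 w=0\ \text{ on }\partial B_R.
\end{equation}
This is a special case of \cite[Thm.~7.1]{CNS}. The convex subsolution required
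there is $(|y|^2-R^2)/2$, and the growth condition on $F$ holds because $F$ is
bounded.

\begin{lemma}[Test fields]\label{lem:field}
Let $Z\subset B_1$ be a compact set of Lebesgue measure zero. There are smooth
maps $V_n\colon B_1\to\R^d$ that tend to zero uniformly and satisfy
$\|DV_n\|\le1$ on $B_1$ and $\dv V_n\ge\frac12$ on $Z$.
\end{lemma}

\begin{proof}
Given a small $\epsilon>0$, choose a smooth $F_0\colon\R^d\to(0,1]$ with $F_0=1$
on $Z$ and $\int F_0<\epsilon$. By \eqref{eq:MA} there is a smooth convex $w$ on
$\overline{B_3}$, vanishing on the boundary, such that
\[
 \det D^2w=F_0\circ\Phi,\qquad\text{where }\Phi(y)=y+\nabla w(y).
\]
By convexity, $\Phi$ is injective on $B_3$ and $\det D\Phi\ge1$. So it is a
diffeomorphism onto its image, and
\[
 \vol\bigl(\nabla w(B_3)\bigr)\le\int_{B_3}\det D^2w
 =\int_{B_3}F_0\circ\Phi\le\int_{\R^d}F_0<\epsilon .
\]
Let $m=-\min w$. If $|v|<m/6$, then $w(y)-v\cdot y$ has its minimum in the
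interior of $B_3$, so $v\in\nabla w(B_3)$. It follows that
$m\le C\epsilon^{1/d}$.

For $x\in B_1$, let $y$ minimize $w(y)+|y-x|^2/2$ over $\overline{B_3}$.
Comparison with the value at $x$ gives $|y-x|\le\sqrt{2m}$. For small $\epsilon$
the point $y$ is therefore interior, and $\Phi(y)=x$. Thus
\[
 V(x)=x-\Phi^{-1}(x)
\]
is defined and smooth on $B_1$, and $|V|\le C\epsilon^{1/(2d)}$. Let
$t_1,\dots,t_d\ge0$ be the eigenvalues of $D^2w(y)$. The symmetric matrix
$DV(x)=I-(I+D^2w(y))^{-1}$ has eigenvalues $t_i/(1+t_i)\in[0,1]$. If $x\in Z$,
then $t_1\cdots t_d=F_0(x)=1$. So some $t_i\ge1$, and $\dv V(x)\ge\frac12$.
Now let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ac}}
Suppose the theorem fails. Then, in some coordinate chart, there is a compact
Lebesgue-null set $Z\subset B_1$ with $\nu(Z)>0$. We work in this chart. Take
$V_n$ from Lemma~\ref{lem:field}. Along a subsequence, $DV_n$ converges weak-$*$
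in $L^\infty(\nu|_Z)$ to a matrix field $Q$, and $\tr Q\ge\frac12$ almost
everywhere. Let $\Pi(x,\omega)$ be the orthogonal projection onto $E(x,\omega)$.
For the Hilbert--Schmidt inner product,
\begin{equation}\label{eq:weak}
 \int_{\Omega\times Z}\langle DV_n\,\Pi,Q\rangle\,d\PP\,d\nu
 \longrightarrow\int_{\Omega\times Z}|Q\,\Pi|^2\,d\PP\,d\nu .
\end{equation}

We compute the limit again, using the disintegration (L). Fix one of the measures
$\delta_\omega\otimes\nu_W$. At $\nu_W$-almost every point, $DV_n\,\Pi$ is the
derivative of $V_n$ along $W$. In a local parametrization of $W\cap B_1$, these
derivatives are bounded, and they tend to zero as distributions because
$V_n\to0$ uniformly. So they tend to zero weak-$*$ in $L^\infty$ of the volume on
$W\cap B_1$. Since $\nu_W$ has an integrable density,
\[
 \int_Z\langle DV_n\,\Pi,Q\rangle\,d\nu_W\longrightarrow0 .
\]
By bounded convergence, the limit in \eqref{eq:weak} is zero. Hence, for
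$\nu$-a.e.\ $x\in Z$, we have $E(x,\omega)\subset\ker Q(x)$ almost surely. As
$Q(x)\ne0$, this contradicts the hypothesis. \qed

\section{Smoothness}\label{sec:smooth}

For a diffeomorphism $g$ between Riemannian manifolds, put
$g^*u=(u\circ g)\sqrt{\Jac g}$. The operator $g^*$ is unitary on $L^2$.

\begin{theorem}[Fixed vectors are smooth]\label{thm:smooth}
Assume \eqref{eq:exp}. If $u\in L^2(M)$ satisfies $s^*u=u$ for all $s\in S$, then
$u$ is smooth.
\end{theorem}

Throughout this section $j$ is a large integer, and
\[
 n=\lceil j^{1/3}\rceil,\qquad K_j=\{h\le j^2\},\qquad
 D_j=\{y:\dist(y,K_j)<2^{-j/3}\}.
\]
We examine $u$ on $D_j$, at frequency $2^j$, using words of length $n$. Bounds of
the form $2^{o(j)}$ are uniform in all points and words, but may depend on the
order of differentiation. The next lemma says that words of this length are
nearly linear at the scales we use. It comes from the chain rule and $n^2=o(j)$,
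and is proved in Appendix~\ref{app}.

\begin{lemma}[Bounds in charts]\label{lem:charts}
Let $a\in D_j\cup D_{j+1}$ and $U=\{z\in T_aM:|z|<2^{-j/4}\}$.
\begin{itemize}
\item[\rm(i)] The map $\exp_a|_U$ is $2$-bi-Lipschitz, and its image contains the
ball of radius $\frac12\,2^{-j/4}$ about $a$. The derivatives of this map and of
its inverse are bounded by $2^{o(j)}$.
\item[\rm(ii)] Let $f$ or $f^{-1}$ be a word of length at most $n$, possibly
empty, and let $\dist(fa,a')\le2^{-j/4}$. Then
$g=\exp_{a'}^{-1}\circ f\circ\exp_a$ is defined on $U$. The derivatives of $g$,
and the matrix $(Dg)^{-1}$, are bounded by $2^{o(j)}$. Also
$\|(D\exp_{a'})^{\pm1}\|\le2$ on $g(U)$, and
\begin{equation}\label{eq:robust}
 |\xi\circ(D_zg)^{-1}|\ge\tfrac12|f\xi|-|\xi|\qquad(z\in U,\ \xi\in T_a^*M).
\end{equation}
\end{itemize}
In particular, such an $f$ is $2^{o(j)}$-Lipschitz on $\exp_a(U)$.
\end{lemma}

\subsection{Step 1 (most words are good)}
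Let $a\in D_j$ and $0\ne\xi\in T_a^*M$. A word $f$ of length $n$ is \emph{good
for $(a,\xi)$} if $fa\in K_j$ and $|f\xi|\ge8|\xi|$.

\begin{lemma}\label{lem:good}
The word $f^n_\omega$ is good for $(a,\xi)$ with probability at least
$1-Cj^{-2}$.
\end{lemma}

\begin{proof}
We have no bound on $h(a)$, so we compare $a$ with a point $x\in K_j$ at distance
less than $2^{-j/3}$. Write $a=\exp_xz$ and
$\xi'=\xi\circ D_z\exp_x\in T_x^*M$, so that $|\xi'|\ge|\xi|/2$.
Lemma~\ref{lem:charts}(ii), for the charts at $x$ and $fx$, gives
$|f\xi|\ge\frac14|f\xi'|-\frac12|\xi'|$. By \eqref{eq:exp} for $\xi'$, the
inequality $|f^n_\omega\xi|\ge8|\xi|$ therefore fails with probability at most
$Cj^2n^{-12}\le Cj^{-2}$.

Next fix $R$ with $\theta=c+b/R<1$, and let $\tau$ be the first $i\ge0$ with
$h(f^i_\omega x)\le R$. Since $Ph\le\theta h$ on $\{h>R\}$,
\[
 \PP(\tau>n)\le\EE\bigl[h(f^n_\omega x)\one_{\tau>n}\bigr]\le\theta^nj^2
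 \le Cj^{-2}.
\]
If $\tau\le n$, then $f^\tau_\omega a$ lies within $2^{-j/3+o(j)}$ of the fixed
compact set $\{h\le R\}$, so $h(f^\tau_\omega a)\le R+1$. The Markov property at
time $\tau$ and \eqref{eq:basic} give
$\EE[h(f^n_\omega a)\one_{\tau\le n}]\le R+1+\bar b$. Hence
$\PP(f^n_\omega a\notin K_j)\le Cj^{-2}$.
\end{proof}

\subsection{Step 2 (a windowed Fourier transform)}
Let $X_j$ be a maximal $2^{-j/2}$-separated subset of $D_j$. Fix a smooth
function $\vartheta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$
on $[3,\infty)$. For $a\in X_j$ put
$\vartheta_a(\exp_az)=\vartheta(2^{j/2}|z|)$, extended by zero. By
Lemma~\ref{lem:charts}(i), $\sum_a\vartheta_a^2\ge1$ on $D_j$, and each support
meets at most $C(d)$ others. Fix a smooth $G\ge0$ on $[0,\infty)$ with
$tG(t)^2\le1$, and with equality for $t\ge1$. The functions
$\chi_{j,a}=\vartheta_a\,G(\sum_{a'}\vartheta_{a'}^2)$ satisfy
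\[
 \sum_a\chi_{j,a}^2\le1\ \text{ on }M,\qquad
 \sum_a\chi_{j,a}^2=1\ \text{ on }D_j,\qquad
 \|\chi_{j,a}\circ\exp_a\|_{C^r}\le2^{rj/2+o(j)}.
\]
The last bound uses Lemma~\ref{lem:charts}(ii) for the empty word.

Let $\Gamma_j=\bigsqcup_{a\in X_j}T_a^*M$, with Lebesgue measure on each piece.
Define $T_j\colon L^2(M)\to L^2(\Gamma_j)$ by
\[
 T_ju(a,\xi)=(2\pi)^{-d/2}\int_{T_aM}e^{-i\xi(z)}\,
 \exp_a^*(\chi_{j,a}u)(z)\,dz .
\]
By Plancherel's theorem, $T_j^*T_j$ is multiplication by $\sum_a\chi_{j,a}^2$. In
particular $\|T_j\|\le1$. Let $\Gamma_j^+$ be the part of $\Gamma_j$ where
$|\xi|>2^j$, let $\Gamma_j^-$ be its complement, and put
\[
 e_j=\|\one_{\Gamma_j^+}T_ju\|_2,\qquad
 u_j^\pm=T_j^*\one_{\Gamma_j^\pm}T_ju .
\]
Then
\begin{equation}\label{eq:split}
 u=u_j^-+u_j^+\ \text{ on }D_j,\qquad\|u_j^+\|_2\le e_j .
\end{equation}

For every $u\in L^2(M)$ we have $e_j\to0$. Since $\|T_j\|\le1$, it suffices to
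check this for $u\in C_c^\infty(M)$. In that case
\[
 e_j^2\le4^{-j}\sum_a\|\nabla\exp_a^*(\chi_{j,a}u)\|_2^2\le2^{-j+o(j)},
\]
because the sum has $O(2^{dj/2})$ nonzero terms, each at most
$2^{j-dj/2+o(j)}$.

\subsection{Step 3 (nonstationary phase)}
For a word $f$ of length $n$, let $\mathcal G_f$ be the set of
$(a,\xi)\in\Gamma_j^+$ for which $f$ is good.

\begin{lemma}[Low frequencies do not contribute]\label{lem:phase}
For every $N$ there is $C_N$, independent of $j$ and $f$, such that
\[
 \bigl\|\one_{\mathcal G_f}\,T_j\,f^*\,T_{j+1}^*\,\one_{\Gamma_{j+1}^-}
 \bigr\|_{L^2\to L^2}\le C_N2^{-Nj}.
\]
\end{lemma}

\begin{proof}
Let $(a,\xi)\in\mathcal G_f$ and $(a',\zeta)\in\Gamma_{j+1}^-$. The kernel
$\mathcal K(a,\xi;a',\zeta)$ of the operator vanishes unless
$f(\supp\chi_{j,a})$ meets $\supp\chi_{j+1,a'}$. When it does, $\dist(fa,a')$ and
$\dist(a,f^{-1}a')$ are at most $2^{-j/2+o(j)}$. Since $X_j$ and $X_{j+1}$ are
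separated, each $a$ is paired in this way with at most $2^{o(j)}$ points $a'$,
and conversely. For such a pair, with $g$ as in Lemma~\ref{lem:charts},
\[
 \mathcal K=(2\pi)^{-d}\int e^{i\Psi(z)}\,\chi_{j,a}(\exp_az)\,
 \chi_{j+1,a'}(\exp_{a'}g(z))\sqrt{\Jac g(z)}\,dz,
\]
where $\Psi(z)=\zeta(g(z))-\xi(z)$.

By \eqref{eq:robust} we have $|\xi\circ(D_zg)^{-1}|\ge3|\xi|$, while
$|\zeta|\le2^{j+1}\le2|\xi|$. Therefore
\[
 |d_z\Psi|=\bigl|\bigl(\zeta-\xi\circ(D_zg)^{-1}\bigr)\circ D_zg\bigr|
 \ge2^{-o(j)}|\xi| .
\]
The derivatives of $\Psi$ are at most $2^{o(j)}|\xi|$. So the field
$\nabla\Psi/|\nabla\Psi|^2$ and its derivatives are at most $2^{o(j)}/|\xi|$. The
amplitude has $C^r$ norm at most $2^{rj/2+o(j)}$. Integrating by parts $r$ times
along this field, and using $|\xi|>2^j$, we obtain
\[
 |\mathcal K|\le2^{rj/2+o(j)}|\xi|^{-r}\le C_r|\xi|^{-r/3}.
\]
For $r>3d$, the integral of $|\mathcal K|$ over either $(a,\xi)$ or $(a',\zeta)$,
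with the other variable fixed, is thus at most $2^{(d-r/3)j+o(j)}$. Schur's test
finishes the proof.
\end{proof}

\subsection{Step 4 (proof of Theorem~\ref{thm:smooth})}
Let $f$ be a word of length $n$. If $(a,\xi)\in\mathcal G_f$, then
$f(\supp\chi_{j,a})$ lies within $2^{-j/2+o(j)}$ of $fa\in K_j$, and hence in
$D_{j+1}$. So $u=f^*u$ and \eqref{eq:split} give
\[
 T_ju=T_jf^*u_{j+1}^++T_jf^*u_{j+1}^-\qquad\text{on }\mathcal G_f .
\]
The first term has norm at most $e_{j+1}$, because $f^*$ is unitary and
$\|T_j\|\le1$. Lemma~\ref{lem:phase} bounds the second. Thus
\[
 \|\one_{\mathcal G_f}T_ju\|_2\le e_{j+1}+C_N2^{-Nj}.
\]
Square this and average over $f=f^n_\omega$. By Lemma~\ref{lem:good} and Fubini's
theorem, the average of the left side is at least $(1-Cj^{-2})e_j^2$. We arrive at
the main estimate
\begin{equation}\label{eq:mainest}
 e_j\le(1+Cj^{-2})\,e_{j+1}+C_N2^{-Nj}.
\end{equation}
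The product $\prod_j(1+Cj^{-2})$ converges. Iterating \eqref{eq:mainest} therefore
gives $e_j\le Ce_J+C_N2^{-Nj}$ for all $J>j$. Letting $J\to\infty$, we conclude
that $e_j\le C_N2^{-Nj}$ for every $N$.

Let $B$ be a closed coordinate ball in $M$. For large $j$ it lies in $D_j$, so
$\|u-u_j^-\|_{L^2(B)}\le C_N2^{-Nj}$. On the other hand,
$u_j^-=\sum_a\chi_{j,a}\,(\exp_a^{-1})^*v_a$, where $\|v_a\|_2\le\|u\|_2$ and the
Fourier transform of $v_a$ is supported in $\{|\xi|\le2^j\}$. The supports have
bounded overlap, so $\|u_j^-\|_{C^r(B)}\le C_r2^{(r+d)j}$. Apply the
interpolation inequality $\|v\|_{H^r}^2\le C_r\|v\|_{L^2}\|v\|_{H^{2r}}$ on $B$
to $v=u_{j+1}^--u_j^-$. It shows that $u_j^-$ converges in $H^r(B)$ for every
$r$. The limit is $u$, which is therefore smooth. \qed

\section{Positivity and ergodicity}

\begin{proposition}[Positive density]\label{prop:pos}
Assume \eqref{eq:exp}. Every invariant probability measure $\nu\ll\vol$ has a
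smooth, everywhere positive density, and is ergodic.
\end{proposition}

\begin{proof}
Write $\nu=\rho\vol$. Invariance means that $\rho=(\rho\circ f)\Jac f$ for every
word $f$, that is, $f^*\sqrt\rho=\sqrt\rho$. So $\rho$ is smooth by
Theorem~\ref{thm:smooth}. On the invariant open set $\{\rho>0\}$, the form
$\beta=d\log\rho$ satisfies
\[
 \beta(fx)=f\beta(x)-f(d_x\log\Jac f).
\]

Let $K=\{h\le R\}$, where $R\ge8\bar b$ is arbitrary. By \eqref{eq:basic} and
\eqref{eq:exp} we can fix $n$ such that, for all $x\in K$ and $\xi\in T_x^*M$,
\[
 \PP\bigl(f^n_\omega x\in K\text{ and }|f^n_\omega\xi|\ge4|\xi|\bigr)\ge\tfrac12 .
\]
By compactness there is $L$ with $|f(d_x\log\Jac f)|\le L$ for all $x\in K$ and
all words $f$ of length $n$. On $\{\rho>0\}$ define
$\Theta=\one_K\max(|\beta|-L,0)$. On the event above, with $\xi=\beta(x)$, we have
$\Theta(f^n_\omega x)\ge4\Theta(x)$. Hence $P^n\Theta\ge2\Theta$. But
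\[
 \int P^n\Theta\,d\nu=\int\Theta\,d\nu\le\int_K|d\rho|\,d\vol<\infty,
\]
so $\Theta=0$ almost everywhere. By continuity, $|d\log\rho|\le L$ on
$\{\rho>0\}\cap\{h<R\}$. As $R$ is arbitrary, $\rho$ cannot reach zero along a
smooth path that starts in $\{\rho>0\}$. Since $M$ is connected, $\rho>0$
everywhere.

Suppose that $\nu(A)>0$ and that $A$ is invariant modulo null sets under
$\mu$-a.e.\ map. Then $\nu|_A/\nu(A)$ is preserved by $\mu$-a.e.\ map, and by
continuity by all of $S$. By what we just proved, its density is positive. So
$\nu(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:cov} and~\ref{thm:ac} give \eqref{eq:exp} and $\nu\ll\vol$.
Proposition~\ref{prop:pos} then gives (i) and (ii). If $S$ preserves volume, then
$\rho$ is an invariant function. By ergodicity it is a positive constant, which
proves (iii).
\end{proof}

\begin{corollary}[Coexpansion implies ergodicity]\label{cor:erg}
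Let $M$ be closed and connected, and let the elements of $S$ preserve volume.
Suppose that $\mu$ is coexpanding on average, that is, for some $N$ and $C_1>0$
we have $\EE\log|f^N_\omega\xi|\ge C_1$ for all unit covectors $\xi$. Then volume
is ergodic.
\end{corollary}

\begin{proof}
Here $\alpha_d=0$, so (E2) and (E3) hold by \eqref{eq:conormal}. The proof of
\eqref{eq:exp} used only the conclusion of Lemma~\ref{lem:drift}. So
Proposition~\ref{prop:pos} applies to normalized volume.
\end{proof}

\appendix
\section{Estimates in charts}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:charts}]
We first consider a single chart $\exp_q$. By (G2) with $r=1,2$, its coordinate
fields $\partial_i$ and their covariant derivatives
$\nabla_{\partial_l}\partial_i$ are bounded by a power of $\phi(q)$. Hence so are
the first derivatives of the metric coefficients
$\langle\partial_i,\partial_l\rangle$, which equal $\delta_{il}$ at the origin.
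Thus there is $p'$, independent of $q$, such that $\|(D\exp_q)^{\pm1}\|\le2$ on
the ball $U_q$ of radius $\phi(q)^{-p'}$. After increasing $p'$, comparison of
lengths of paths shows that $\exp_q$ is $2$-bi-Lipschitz on $U_q$, and that it
maps each ball $\{|z|<t\}\subset U_q$ onto a set containing the ball of radius
$t/2$ about $q$.

Pull-back by $\exp_q$ on $r$-jets is block triangular, and its diagonal blocks are
symmetric powers of the transpose of $D\exp_q$. Over $U_q$, its inverse is
therefore also bounded by a power of $\phi(q)$. Applying this to the coordinate
functions bounds the derivatives of $\exp_q^{-1}$. Together with (G2), it bounds
each derivative of a transition map between $U_q$ and $U_{q'}$ by a power of
$\phi(q)\phi(q')$.

Now let $a\in D_j\cup D_{j+1}$. By (G4) and the uniform continuity of $\log\phi$,
we have $\phi(a)\le Cj^{2/\delta}$. This proves (i).

For (ii), (G1) gives $\phi\le e^{Cn}$ along the orbit of $a$ under the letters of
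$f$, and also at $a'$. The map $g$ is a composition of at most $n$ maps from (G3),
which fix the origin, followed by one transition map. Each factor is defined on a
ball of radius $e^{-Cn}$ about the origin, and has $C^r$ norm at most $e^{C_rn}$
there. Precomposition with one factor multiplies a $C^r$ norm by at most
$e^{C'_rn}$. So $g$ is defined on a ball of radius $e^{-Cn^2}$, maps it into
$U_{a'}$, and has $C^r$ norm at most $e^{C''_rn^2}$. Using (G3) for the inverse
letters, we also get $\|(D_0g)^{-1}\|\le e^{Cn^2}$.

Since $n^2=o(j)$, this ball contains $U$ and these bounds are $2^{o(j)}$. For
$z\in U$ we then have $\|D_zg-D_0g\|\le2^{-j/4+o(j)}$, and so
$\|(D_zg)^{-1}-(D_0g)^{-1}\|\le1$. Finally,
$\xi\circ(D_0g)^{-1}=(f\xi)\circ D_{g(0)}\exp_{a'}$ has norm at least
$\frac12|f\xi|$. This gives \eqref{eq:robust}.
\end{proof}

\end{document}
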